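\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\arcsinh}{arcsinh}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[Non-flat balanced metrics on $\bC^n$]{Non-flat balanced metrics on $\bC^n$ via truncated Mellin transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

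\begin{document}

\begin{abstract}
Let $n\ge 2$. We construct a continuum of entire functions $f=\sum a_kx^k$ of $n$ variables with positive coefficients, none of them an exponential, such that every $a_kx^k/f$ is a probability density on the positive orthant. Thus the R\'enyi--Vincze characterization of the exponential function holds only in one variable. The functions define complete non-flat K\"ahler metrics on $\bC^n$ which are balanced with respect to the Euclidean volume form. This settles the uniqueness problem for such metrics in the negative. For $n=2$ we show that their semiclassical limits are the Taub--NUT metrics.
\end{abstract}

\maketitle

\section{Introduction}

Balanced metrics are the quantum counterparts of K\"ahler metrics with prescribed volume form. For a K\"ahler potential $\varphi$ on $\bC^n$, let $K_\varphi$ be the reproducing kernel of the space of entire functions which are square integrable against $e^{-\varphi}$ times Lebesgue measure. The metric $\ddbar\varphi$ is \emph{balanced with respect to the Euclidean volume form} if the Bergman density $e^{-\varphi(z)}K_\varphi(z,z)$ is a positive constant. When $e^{\varphi}=f(|z_1|^2,\dots,|z_n|^2)$ for an entire function $f=\sum a_kx^k$ with positive coefficients, this condition reads, after a dilation,
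\begin{equation}
\label{eqn:main}
\int_{\bR_{>0}^n}\frac{a_kx^k}{f(x)}\,dx=1\qquad\text{for all } k\in\bN^n .
\end{equation}
In other words, the Mellin transform of $1/f$ at the lattice points gives the reciprocals of the Taylor coefficients of $f$. For $f=e^{x_1+\dots+x_n}$ the Mellin transform is a product of Gamma functions, Equation \eqref{eqn:main} holds, and the metric is Euclidean.

For $n=1$, R\'enyi and Vincze asked whether \eqref{eqn:main} forces $f=ce^x$. After partial results of Hall--Williamson \cite{HW} and Hayman--Vincze \cite{HV}, this was proved by Miles and Williamson \cite{MW}. On a compact polarized manifold, the balanced metric for a given volume form exists and is unique \cite{BLY,Donaldson}. Cuccu and Loi \cite{CL} took up the corresponding problem on $\bC^n$: is the Euclidean metric, up to holomorphic isometry, the only metric which is balanced with respect to the Euclidean volume form? They proved that it is, among potentials of the split form $g_1(|z_1|^2)+\dots+g_n(|z_n|^2)$ for which all monomials are square integrable. To our knowledge the problem has remained open without the splitting hypothesis, even for torus invariant potentials.

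In this paper we show that the answer is negative for every $n\ge2$. For each $\theta>n$ we construct a symmetric solution of \eqref{eqn:main} with
\begin{equation}
\label{eqn:theta-intro}
\sum_{i=1}^n\frac{\partial\log f}{\partial x_i}(1,\dots,1)=\theta
\end{equation}
(Theorem \ref{thm:main-1}). The exponential has $\theta=n$. The resulting balanced metrics are complete and not flat, and they fall into uncountably many holomorphic isometry classes (Theorem \ref{thm:main-2}).

We start from the exponential and deform the domain of integration. We impose \eqref{eqn:main} only in degrees at most $L$, and we integrate only over $\{x_1\cdots x_n<W\}$. For $n\geq 2$ this region has infinite volume, and the truncated problem is solvable. As $W$ decreases from $\infty$, the left side of \eqref{eqn:theta-intro} moves from $n$ to a value of order $L$, so we may stop when it equals $\theta$. The main step is to show that, with $\theta$ held fixed, the wall $W$ moves off to infinity as $L\to\infty$ and no mass is lost. We do this by comparing numbers of monomials with volumes.

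The same estimates apply when the right side of \eqref{eqn:main} is replaced by $\hbar^n$, and they are uniform as $\hbar\to0$. In the limit we obtain solutions of the Calabi--Yau equation. For $n=2$ these are the Taub--NUT metrics, which LeBrun \cite{LeBrun} realized as complete K\"ahler metrics on $\bC^2$ with the Euclidean volume form. Loi, Zedda and Zuddas \cite{LZZ} proved that a non-flat Taub--NUT metric is never balanced itself. We show that each of them is a limit of rescaled balanced metrics (Theorem \ref{thm:main-3}). This is a non-compact analogue of the convergence theorems in \cite{Keller,BBGZ}.

\begin{remark*}
J.~Sun and S.~Sun \cite{SS} and J.~Sun \cite{Sun} proved existence and uniqueness for a variant of \eqref{eqn:main} in one variable, in which the equation for $k=0$ is modified. Our truncated problem is solved with a version of the convex functional in \cite{Donaldson}. The two estimates of Section \ref{sec:balanced} are discrete forms of standard tools for the Monge--Amp\`ere equation, namely the volume bound for sections and Alexandrov's maximum principle (see \cite{Figalli}). We do not classify all solutions of \eqref{eqn:main}, and we do not claim that $\theta$ determines $f$.
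\end{remark*}

\subsection{Outline}
Section \ref{sec:notation} sets up notation and recalls the Taub--NUT potential. Section \ref{sec:truncated} solves the truncated problem. In Section \ref{sec:balanced} we remove the truncation and study the resulting metrics. Section \ref{sec:limit} treats the limit $\hbar\to0$. Two elementary facts about convexity are proved in the appendix.

\section{Notation}
\label{sec:notation}

Throughout, $n\ge2$, $0<\hbar\le1$, $\bN=\{0,1,2,\dots\}$ and $\one=(1,\dots,1)$. The standard basis of $\bR^n$ is $e_1,\dots,e_n$. For $p\in\bR^n$ we put
\[
\|p\|=\max_i|p_i|,\qquad \osc p=\max_ip_i-\min_ip_i ,
\]
and for $p\in\bR^n_{\ge0}$ we put $|p|=p_1+\dots+p_n$. \emph{Symmetric} means invariant under the group $S_n$ of permutations of the coordinates.

\subsection{Balanced functions}
\label{sec:balanced-def}

\begin{definition}
An entire function $f=\sum_{k\in\bN^n}a_kx^k$ is \emph{$\hbar$-balanced} if all $a_k>0$ and
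\[
\int_{\bR^n_{>0}}\frac{a_kx^k}{f(x)}\,dx=\hbar^n\qquad\text{for all }k\in\bN^n .
\]
\end{definition}

The condition is unchanged when $f$ is multiplied by a positive constant. The case $\hbar=1$ is Equation \eqref{eqn:main}. For any entire $f$ with positive coefficients we set
\[
\Theta(f)=\hbar\sum_{i=1}^n\frac{\partial\log f}{\partial x_i}(\one)=\hbar\,\frac{\sum_k|k|a_k}{\sum_ka_k}.
\]

\begin{example}
\label{ex:exp}
By Euler's integral, $\exp(c_1x_1+\dots+c_nx_n)$ with $c_i>0$ is $\hbar$-balanced exactly when $c_1\cdots c_n=\hbar^{-n}$. If it is also symmetric, then all $c_i=1/\hbar$ and $\Theta=n$.
\end{example}

Let $f$ be $\hbar$-balanced, and put
\[
\varphi_f(z)=\log f(|z_1|^2,\dots,|z_n|^2),\qquad \omega_f=\ddbar\varphi_f .
\]
The weight $e^{-\varphi_f}$ is invariant under the compact torus $\bT=(S^1)^n$, so the monomials $z^k$ form an orthogonal basis of the weighted Bergman space. Their squared norms are $(\pi\hbar)^n/a_k$. Hence
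\begin{equation}
\label{eqn:bergman}
e^{-\varphi_f(z)}K_{\varphi_f}(z,z)=(\pi\hbar)^{-n}.
\end{equation}

\subsection{Logarithmic coordinates}
We identify $\bR^n_{>0}$ with $\bR^n$ by $x_i=e^{s_i}$, and we write
\[
s=v\one+t,\qquad v\in\bR,\qquad t\in H:=\{t\in\bR^n: t_1+\dots+t_n=0\}.
\]
Then $w:=x_1\cdots x_n=e^{nv}$, and the measure $dx$ becomes $d\mu=e^{nv}ds$. For an interval $I$ we have
\begin{equation}
\label{eqn:volume}
\mu\{v\in I,\ \|t\|\le T\}=c_nT^{n-1}\int_Ie^{nv}\,dv
\end{equation}
with $c_n>0$. For $W\in(0,\infty]$ let $Q_W=\{w<W\}$. This set is convex in the coordinates $s$, and $\mu(Q_W)=\infty$ because $n\ge2$.

To an entire function $f$ with positive coefficients we attach a function $u$ on $\bR^n$ and probability measures $P_s$ on $\bN^n$:
\[
u(s)=\hbar\log f(x),\qquad P_s(k)=\frac{a_kx^k}{f(x)}.
\]
The function $u$ is convex, and it is increasing in each $s_i$. For $\delta\in\bR^n$ we have $\sum_kP_s(k)e^{k\cdot\delta}=e^{(u(s+\delta)-u(s))/\hbar}$. Markov's inequality gives
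\begin{equation}
\label{eqn:chernoff}
P_s\{k:\hbar k\cdot\delta\ge y\}\le\exp\Big(\frac{u(s+\delta)-u(s)-y}{\hbar}\Big).
\end{equation}
If $f$ is symmetric, then averaging over $S_n$ and taking the tangent line at $v=0$ gives
\begin{equation}
\label{eqn:lower}
u(v\one+t)\ge u(v\one)\ge u(0)+\Theta(f)\,v .
\end{equation}

\subsection{The Taub--NUT potential}
Let $m\ge0$. The formulas
\begin{equation}
\label{eqn:TN}
x_1=\alpha e^{2m(\alpha-\beta)},\qquad x_2=\beta e^{2m(\beta-\alpha)},\qquad u^{\mathrm{TN}}_m=\alpha+\beta+m(\alpha^2+\beta^2),
\end{equation}
with $\alpha,\beta\geq 0$, define a function $u^{\mathrm{TN}}_m$ of $(x_1,x_2)\in\bR^2_{\geq 0}$. With $x_i=|z_i|^2$, this is LeBrun's K\"ahler potential for the Taub--NUT metric on $\bC^2$ \cite{LeBrun,LZZ}. The metric is Euclidean when $m=0$. Differentiating \eqref{eqn:TN} gives
\begin{equation}
\label{eqn:dTN}
du^{\mathrm{TN}}_m=(\alpha+2m\alpha\beta)\,ds_1+(\beta+2m\alpha\beta)\,ds_2 .
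\end{equation}

\section{Truncated Mellin transforms}
\label{sec:truncated}

From now on we fix a real number $\theta\ge n$.

\begin{definition}
Let $L\in\bN\cup\{\infty\}$ and $W\in[\frac12,\infty]$. A symmetric entire function $f$ with positive coefficients is \emph{$(\hbar,L,W)$-admissible} if $f(\one)=1$, $\Theta(f)=\theta$ and
\begin{equation}
\label{eqn:truncated}
\int_{Q_W}P_s(k)\,d\mu(s)=\hbar^n\qquad\text{for all } k \text{ with } |k|\le L .
\end{equation}
\end{definition}

Note that $Q_W\supset\{v\le-\frac12\}$, since $e^{-n/2}<\frac12$. By \eqref{eqn:lower}, an admissible function has $u(0)=0$ and $u(v\one+t)\ge\theta v$.

\begin{proposition}
\label{prop:truncated}
Let $L\in\bN$ satisfy $\hbar(L-n)>2\theta$. Then there is an $(\hbar,L,W)$-admissible function for some $W\in[\frac12,\infty]$.
\end{proposition}

\begin{proof}
Let $B=\{k\in\bN^n:|k|\le L\}$. For $b\in\bR^B$ and $W\in[\frac12,\infty]$, put
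\begin{gather*}
R(x)=\sum_{|k|>L}\frac{x^k}{\hbar^{|k|}k!},\qquad f_b(x)=\sum_{k\in B}e^{b_k}x^k+R(x),\\
J_W(b)=\int_{Q_W}\log\frac{f_b}{R}\,dx-\hbar^n\sum_{k\in B}b_k .
\end{gather*}
The function $R$ is the tail of the series for $e^{|x|/\hbar}$. So the integrand is positive, has a logarithmic singularity at $x=0$, and decays exponentially at infinity. By dominated convergence, $J_W(b)$ is continuous in $(W,b)$, including at $W=\infty$, and
\[
\frac{\partial J_W}{\partial b_k}=\int_{Q_W}\frac{e^{b_k}x^k}{f_b}\,dx-\hbar^n .
\]
Thus $b$ is a critical point exactly when $f_b$ satisfies \eqref{eqn:truncated}. The function $J_W$ is strictly convex, because $b\mapsto\log f_b(x)$ is strictly convex for each $x\in\bR^n_{>0}$.

Since $\mu(Q_{1/2})=\infty$, there is a compact set $E\subset Q_{1/2}$ with $\mu(E)\ge\hbar^n\#B+1$. Let $b_*=\max(0,\max_kb_k)$. On $E$ we have $\log(f_b/R)\ge b_*-C$, with $C$ independent of $b$. Therefore
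\[
J_W(b)\ge b_*+\hbar^n\sum_{k\in B}(b_*-b_k)-C\mu(E).
\]
The right side does not depend on $W$ and tends to infinity with $b$. Hence $J_W$ has a unique critical point $b(W)$, which is its minimum and is continuous in $W\in[\frac12,\infty]$. By uniqueness $f_{b(W)}$ is symmetric.

For $W=\infty$, Example \ref{ex:exp} shows that $f_{b(W)}=e^{|x|/\hbar}$, so $\Theta=n$. For $W=\frac12$, write $f_{b(W)}=\sum a_kx^k$. We have $x^{k+\one}\le\frac12x^k$ on $Q_{1/2}$, so \eqref{eqn:truncated} gives $a_{k+\one}\ge2a_k$ whenever $|k|\le L-n$. Consequently
\[
\sum_ka_k\ge2\sum_{|k|\le L-n}a_k .
\]
At least half of $\sum_k a_k$ therefore comes from $|k|>L-n$, and $\Theta\ge\hbar(L-n)/2>\theta$. By the intermediate value theorem $\Theta(f_{b(W)})=\theta$ for some $W$. We divide this function by its value at $\one$.
\end{proof}

For an admissible function, let $\tu=u$ on $Q_W$ and $\tu=+\infty$ elsewhere. This is again a convex symmetric function, nondecreasing in each variable. Put
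\[
\Psi_k(s)=\hbar(k+\one)\cdot s-\tu(s).
\]
The next lemma locates the mass in \eqref{eqn:truncated}.

\begin{lemma}
\label{lem:locate}
Let $f$ be $(\hbar,L,W)$-admissible, $|k|\le L$ and $s_0\in Q_W$. If $\Psi_k\le\Psi_k(s_0)-y$ outside a Borel set $K$, then
\[
\int_{Q_W\setminus K}P_s(k)\,d\mu(s)\le2^ne^{-y/(2\hbar)}\,\hbar^n .
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:truncated}, the measure $\hbar^{-n}P_s(k)\,d\mu$ on $Q_W$ is a probability measure. Its density with respect to $ds$ is $\hbar^{-n}a_ke^{\Psi_k/\hbar}$, which is log-concave. Apply Lemma \ref{lem:logconcave}.
\end{proof}

\section{Balanced functions of several variables}
\label{sec:balanced}

\subsection{Estimates for admissible functions}
Put
\[
\gamma=\frac{2(n-1)}{n}\ge1 .
\]
We first show that $u$ grows in the directions of $H$. If it did not, too few monomials would have to fill too large a volume.

\begin{lemma}
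\label{lem:growth}
There are constants $\varepsilon=\varepsilon(n)\in(0,1]$ and $T_0=T_0(n,\theta)\ge1$ with the following property. Let $T\ge T_0$ and $h=\varepsilon T^\gamma$. If $f$ is $(\hbar,L,W)$-admissible and $\hbar L\ge2h$, then
\[
u(v\one+t)\ge h\qquad\text{for } v\ge-1,\ \|t\|\ge T .
\]
\end{lemma}

\begin{proof}
We choose $\varepsilon$ at the end, and then take $T_0$ so large that $h\ge3\theta+\log(2n^2)$. By monotonicity we only need to treat $v=-1$. Suppose that $u(-\one+t_0)<h$ for some $t_0\in H$ with $\|t_0\|\ge T$, and put $\tau=T/n^2$. By Lemma \ref{lem:orbit}, the convex hull of the orbit of $t_0$ contains $\{t\in H:\|t\|\le\tau\}$. So $u\le h$ on $\{v\le-1,\ \|t\|\le\tau\}$.

Let
\[
E=\{-3\le v\le-2,\ \|t\|\le\tau/2\}\subset Q_W .
\]
Let $s\in E$, and let $\delta$ be one of the vectors $\one$ and $\frac\tau2(e_i-e_j)$, $i\ne j$. There are at most $n^2$ of them. We have $u(s)\ge-3\theta$ and $u(s+\delta)\le h$, so \eqref{eqn:chernoff} gives
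\[
P_s\{\hbar k\cdot\delta\ge2h\}\le e^{-(h-3\theta)/\hbar}\le\frac1{2n^2}.
\]
Thus $P_s(\Lambda)\ge\frac12$ for all $s\in E$, where
\[
\Lambda=\{k\in\bN^n:\ \hbar|k|\le2h,\ \hbar\osc k\le4h/\tau\}.
\]
Every $k\in\Lambda$ has $|k|\le L$. Summing \eqref{eqn:truncated} over $\Lambda$ and using \eqref{eqn:volume}, we get
\[
\hbar^n\#\Lambda\ge\tfrac12\mu(E)=c\,T^{n-1},\qquad c=c(n)>0 .
\]
On the other hand, we can count $\Lambda$ by choosing $k_1$ and then the differences $k_i-k_1$. As $\hbar\le1\le h$ and $h/\tau\le n^2T^{\gamma-1}$, this gives
\begin{align*}
\hbar^n\#\Lambda&\le(2h+1)\Big(\frac{8h}\tau+1\Big)^{n-1}\\
&\le3\varepsilon(8n^2+1)^{n-1}\,T^{\gamma+(\gamma-1)(n-1)}=3\varepsilon(8n^2+1)^{n-1}\,T^{n-1}.
\end{align*}
The two bounds are contradictory once $\varepsilon$ is small in terms of $n$.
\end{proof}

The next estimate uses the opposite comparison. If $\tu$ became infinite beyond some value of $v$, too many monomials would have their mass in a region of small volume.

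\begin{proposition}
\label{prop:compact}
Let $f_j$ be $(\hbar_j,L_j,W_j)$-admissible functions with $\hbar_jL_j\to\infty$. After passing to a subsequence, $W_j\to\infty$ and $\sup_ju_j(v\one)<\infty$ for every $v\in\bR$.
\end{proposition}

\begin{proof}
The functions $v\mapsto\tu_j(v\one)$ are nondecreasing and bounded below by $\theta v$. Pass to a subsequence on which they converge in $\bR\cup\{+\infty\}$ at every rational $v$. Let $v_*$ be the supremum of the rational $v$ at which the limit is finite. Then $v_*\ge-\frac12$, since $\tu_j(-\frac12\one)\le0$. The proposition amounts to $v_*=\infty$.

Suppose that $v_*<\infty$, and fix $0<d\le\frac1{64}$. Put $s_0=(v_*-d)\one$. There is a constant $M$ with $\tu_j(s_0)\le M$ for large $j$, whereas $\tu_j((v_*+d)\one)\to\infty$. Choose $T\ge T_0$ so large that
\[
h=\varepsilon T^\gamma\ge\max\big(8M,\ 8\theta,\ 4(n+1)\big).
\]
Finally fix $j$ so large that
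\[
\tu_j(s_0)\le M,\qquad \tu_j((v_*+d)\one)\ge h,\qquad \hbar_jL_j\ge\frac h{8d},
\]
and drop the index $j$. Set
\begin{align*}
K&=\{-1\le v\le v_*+d,\ \|t\|\le T\},\\
\Lambda&=\Big\{k\in\bN^n:\ \hbar\osc k\le\frac h{8nT},\ \ 2h\le\hbar|k+\one|\le\frac h{8d}\Big\}.
\end{align*}
The point $s_0$ is interior to $K$, and every $k\in\Lambda$ has $|k|\le L$.

Let $k\in\Lambda$ and $q=\hbar|k+\one|$. Up to an additive constant, $\Psi_k$ is the concave function
\[
\Psi(s)=q(v-v_*)+\hbar k\cdot t-\tu(s).
\]
On $K$ we have $q(v-v_*)\le h/8$ and $|\hbar k\cdot t|\le n\hbar\osc(k)\,T\le h/8$. At $s_0$ we have
\[
\Psi(s_0)\ge-qd-M\ge-h/4 .
\]
We claim that $\Psi\le-3h/4$ on $\partial K$. On the part $\|t\|=T$ we have $\tu\ge h$ by Lemma \ref{lem:growth}. On the part $v=v_*+d$ we have $\tu(s)\ge\tu(v\one)\ge h$. This proves the claim on these two parts. On the part $v=-1$ we have $v-v_*\le-\frac12$ and $\tu\ge-\theta$, so
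\[
\Psi\le-q/2+h/8+\theta\le-3h/4 .
\]

By concavity along rays from $s_0$, it follows that $\Psi\le\Psi(s_0)-h/2$ outside $K$. Since $2^ne^{-h/(4\hbar)}\le\frac12$, Lemma \ref{lem:locate} gives $\int_KP_s(k)\,d\mu\ge\hbar^n/2$. Summing over $\Lambda$, we obtain
\begin{equation}
\label{eqn:few}
\hbar^n\#\Lambda\le2\mu(K)\le C_1T^{n-1},
\end{equation}
where $C_1$ depends only on $n$ and $v_*$.

Now $\Lambda$ contains all the distinct integer points $k=N\one+(l_1,\dots,l_{n-1},0)$ with
\[
0\le l_i\le\frac h{8n\hbar T},\qquad 2h\le n\hbar(N+1)\le\frac h{8d}-h .
\]
There are at least $h/(8n\hbar T)$ choices for each $l_i$. Since $h\geq n\hbar$, there are at least $\frac h{n\hbar}(\frac1{8d}-4)\ge\frac h{16n\hbar d}$ choices for $N$. Using $h^n=\varepsilon^nT^{2(n-1)}$, we find
\[
\hbar^n\#\Lambda\ge\frac h{16nd}\Big(\frac h{8nT}\Big)^{n-1}=\frac{c_2}{d}\,T^{n-1},\qquad c_2=c_2(n)>0 .
\]
Comparison with \eqref{eqn:few} gives $c_2\le C_1d$. This is false for small $d$.
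\end{proof}

\subsection{Removing the truncation}
Propositions \ref{prop:truncated} and \ref{prop:compact} produce a limit function. It remains to check that it keeps all of its mass.

\begin{theorem}
\label{thm:main-1}
Let $n\ge2$, $0<\hbar\le1$ and $\theta\ge n$. There is a symmetric $\hbar$-balanced entire function $f$ of $n$ variables with $f(\one)=1$ and $\Theta(f)=\theta$. If $\theta>n$, then $f$ is not the exponential of an affine function.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:truncated} there are $(\hbar,L_j,W_j)$-admissible functions $f_j=\sum a_{j,k}x^k$ with $L_j\to\infty$. By Proposition \ref{prop:compact} we may assume that $W_j\to\infty$ and that $f_j(r\one)$ is bounded for each $r>0$. The coefficients are positive, so the $f_j$ are uniformly bounded on every polydisc in $\bC^n$. A subsequence converges locally uniformly to a symmetric entire function $f=\sum a_kx^k$ with $a_k\ge0$, $f(\one)=1$ and $\Theta(f)=\theta$. Fatou's lemma gives
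\begin{equation}
\label{eqn:fatou}
\int_{\bR^n_{>0}}\frac{a_kx^k}{f}\,dx\le\hbar^n\qquad\text{for all }k .
\end{equation}

We first show that $\osc k$ is unbounded on $\{k:a_k>0\}$. If not, then $f=\sum_lx^lF_l(w)$, where $l$ runs over a finite subset of $\bN^n$ with $\min_i l_i=0$ and the $F_l$ are non-zero entire functions. Pick one non-zero term of each $F_l$. For $1\le w\le2$, the function $F_l$ is at most a constant multiple of that term. So there is a finite set $S\subset\bN^n$ with
\[
f\le C\sum_{k\in S}a_kx^k\qquad\text{on }\{1\le w\le2\}.
\]
This region has infinite volume, which contradicts \eqref{eqn:fatou}.

Next we show that $a_k>0$ for every $k$. Choose $p\in\bN^n$ with $a_p>0$ and $\osc p\ge n(|k|+n+1)$. By symmetry and Lemma \ref{lem:orbit}, for large $j$ we have
\[
f_j(x)\ge\frac{a_p}2\max_{\sigma\in S_n}x^{\sigma p}\ge\frac{a_p}2\exp\big(|p|v+(|k|+1)\|t\|\big).
\]
Also $x^k\le\exp(|k|v+|k|\,\|t\|)$. Hence $x^k/f_j\le Ce^{-Dv-\|t\|}$, where $D=|p|-|k|\ge n+1$. Since $a_{j,k}x^k\le f_j$, Equation \eqref{eqn:truncated} gives
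\[
\hbar^n\le\int_{\bR^n}\min\big(1,\ Ca_{j,k}\,e^{-Dv-\|t\|}\big)\,d\mu .
\]
The function $\min(1,e^{-Dv-\|t\|})$ is $\mu$-integrable. Indeed, its integral over $t\in H$ is $O(e^{-Dv})$ for $v\ge0$ and $O((1+|v|)^{n-1})$ for $v<0$, and $\mu$ has density $e^{nv}$. If $a_{j,k}\to0$, the right side would tend to $0$ by dominated convergence. So $a_k>0$.

Finally fix $k$. As all coefficients of $f$ are positive, there is $c>0$ such that $f_j\ge c\,(1+\sum_ix_i^{|k|+n+1})$ for large $j$. Dominated convergence now applies to \eqref{eqn:truncated} and gives equality in \eqref{eqn:fatou}. So $f$ is $\hbar$-balanced. The last assertion follows from Example \ref{ex:exp}.
\end{proof}

\begin{remark}
For $\theta>n$ the function $f$ is not a product of functions of two complementary sets of variables, so the examples are new in each dimension. Otherwise $\partial_i\partial_j\log f=0$ for one pair $i\ne j$, and by symmetry for all pairs. Then $f=g(x_1)\cdots g(x_n)$, and $g(\hbar x)$ solves \eqref{eqn:main} in one variable. By the theorem of Miles and Williamson \cite{MW}, $g$ is an exponential.
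\end{remark}

\subsection{The balanced metrics}
Take $\hbar=1$. For each $\theta>n$ choose a function $f_\theta$ as in Theorem \ref{thm:main-1}, and write $\varphi_\theta$ and $\omega_\theta$ for the potential and the form attached to it in Section \ref{sec:balanced-def}.

\begin{theorem}
\label{thm:main-2}
For $n\ge2$ and $\theta>n$, the form $\omega_\theta$ is a complete non-flat K\"ahler metric on $\bC^n$ which is balanced with respect to the Euclidean volume form. Each holomorphic isometry class contains $\omega_\theta$ for at most countably many $\theta$.
\end{theorem}

\begin{proof}
Write $f_\theta=\sum a_kx^k$. The form $\omega_\theta$ is the pullback of the Fubini--Study form under the map $\bC^n\to\bP(\ell^2)$, $z\mapsto[\sqrt{a_k}\,z^k]_{k}$. This map is an immersion because $a_0,a_{e_i}>0$. So $\omega_\theta$ is K\"ahler, and it is balanced by \eqref{eqn:bergman}.

Completeness follows from Kobayashi's argument \cite{Kobayashi}. The image of a Cauchy sequence converges in $\bP(\ell^2)$. So for some $k$ the quantity $a_kx^k/f_\theta(x)$, with $x_i=|z_i|^2$, has a positive limit along the sequence. This quantity is at most $a_k/(a_{k+e_i}x_i)$ for each $i$. Hence the sequence is bounded in $\bC^n$, and so it converges.

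For flatness we use Calabi's diastasis \cite{Calabi}. Near the origin $\varphi_\theta-\varphi_\theta(0)=\sum_{k\ne0}c_k|z^k|^2$, with all $c_{e_i}>0$. Suppose that $\omega_\theta$ is flat, with flat holomorphic coordinates $\zeta_1,\dots,\zeta_n$ vanishing at $0$. The two potentials $\varphi_\theta-\varphi_\theta(0)$ and $\sum|\zeta_i|^2$ have no purely holomorphic or antiholomorphic terms, so they are equal. The diagonal matrix $(c_k)$ then has rank $n$. Hence $c_k=0$ for $|k|\ge2$, and $\log f_\theta$ is affine. This contradicts Theorem \ref{thm:main-1}.

For the last assertion, let $G$ be the Lie group of holomorphic isometries of $\omega_\theta$. A holomorphic isometry from $\omega_{\theta'}$ to $\omega_\theta$ carries $\bT$ to a compact torus in $G$. Every compact torus in $G$ is conjugate to a subtorus of a fixed maximal one, so there are only countably many conjugacy classes of them. It therefore suffices to show that $\theta'=\theta''$ whenever some holomorphic isometry $F$ from $\omega_{\theta'}$ to $\omega_{\theta''}$ normalizes $\bT$.

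Such an $F$ fixes the origin, and its components are eigenfunctions of $\bT$, hence monomials. Thus $F$ is a permutation of the coordinates composed with a diagonal linear map. The function $\varphi_{\theta''}\circ F-\varphi_{\theta'}$ is pluriharmonic and $\bT$-invariant, so it is constant. We get $f_{\theta'}(x)=Cf_{\theta''}(\lambda_1x_1,\dots,\lambda_nx_n)$ with $\lambda_i>0$. The symmetry of the linear terms forces $\lambda_1=\dots=\lambda_n$, and Equation \eqref{eqn:main} for $k=0$ forces $\lambda_1\cdots\lambda_n=1$. So all $\lambda_i=1$ and $\theta'=\theta''$.
\end{proof}

\section{The semiclassical limit}
\label{sec:limit}

Keep $\theta\ge n$ fixed and let $\hbar_j\to0$. Let $f_j$ be any symmetric $\hbar_j$-balanced functions with $f_j(\one)=1$ and $\Theta(f_j)=\theta$. They are $(\hbar_j,\infty,\infty)$-admissible. By Proposition \ref{prop:compact}, monotonicity and \eqref{eqn:lower}, a subsequence of the convex functions $u_j=\hbar_j\log f_j$ is locally uniformly bounded on $\bR^n$. We pass to a further subsequence which converges locally uniformly to a function $u$. It is convex, symmetric and nondecreasing in each variable, and
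\begin{equation}
\label{eqn:limit-normal}
u(0)=0,\qquad u(v\one)\ge\theta v\quad\text{for all } v\in\bR .
\end{equation}

\begin{proposition}
\label{prop:MA}
The map $\nabla u$ pushes $\mu$ forward to Lebesgue measure on $\bR^n_{\ge0}$, and
\[
\det D^2u=e^{s_1+\dots+s_n}
\]
in the sense of Alexandrov.
\end{proposition}

\begin{proof}
Let $P_{j,s}$ be the measures attached to $f_j$. If $u$ is differentiable at $s$, then the law of $\hbar_jk$ under $P_{j,s}$ converges to the point mass at $\nabla u(s)$. To see this, given $\eta>0$, apply \eqref{eqn:chernoff} with $\delta=\pm\delta_0e_i$ and $y=\nabla u(s)\cdot\delta+\eta\delta_0$, where $\delta_0>0$ is small. Let $\chi\ge0$ be continuous on $\bR^n_{\geq 0}$ and supported in $\{|p|\le b\}$, and put $\chi_j(s)=\sum_k\chi(\hbar_jk)P_{j,s}(k)$. Then $\chi_j\to\chi(\nabla u)$ almost everywhere, and
\begin{equation}
\label{eqn:riemann}
\int\chi_j\,d\mu=\hbar_j^n\sum_k\chi(\hbar_jk)\longrightarrow\int_{\bR^n_{\ge0}}\chi\,dp .
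\end{equation}
By Fatou's lemma, $(\nabla u)_*\mu$ is at most Lebesgue measure.

We claim that $\osc\nabla u$ is unbounded. Suppose not, so that $u$ grows at most linearly along $H$. For $n\ge3$ this contradicts Lemma \ref{lem:growth}, because $\gamma>1$. For $n=2$, convexity and symmetry show that $u(v\one+t)/\|t\|$ has a finite limit as $\|t\|\to\infty$, and that this limit does not depend on $v$. On the set $\{0\le v\le1,\ \|t\|\le T\}$ we therefore have, uniformly,
\[
|\nabla u|=\partial_vu\le u(2\one+t)-u(\one+t)=o(T).
\]
So $\nabla u$ maps a set of $\mu$-measure $cT$ into a set of area $o(T)$. This contradicts the previous paragraph, and the claim follows.

Choose a point $s'$ where $u$ is differentiable and $\osc\nabla u(s')>n(b+n+1)$. By convexity $\nabla u_j(s')\to\nabla u(s')$. The tangent planes of $u_j$ along the orbit of $s'$, together with Lemma \ref{lem:orbit}, give for large $j$
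\[
u_j(v\one+t)\ge D_jv+(b+1)\|t\|-C,\qquad b+n+1\le D_j\le D,
\]
with $C$ and $D$ independent of $j$. Write $v^\pm=\max(\pm v,0)$. If $\hbar_j|k|\le b$, the function $\Psi_k$ attached to $f_j$ satisfies $\Psi_k(0)=0$ and
\[
\Psi_k(s)\le C+Dv^--v^+-\|t\| .
\]
So $\Psi_k\le-1$ outside the set $K=\{v^++\|t\|\le C+1+Dv^-\}$, which has finite $\mu$-measure. There are $O(\hbar_j^{-n})$ such $k$, and Lemma \ref{lem:locate} gives $\int_{\bR^n\setminus K}\chi_j\,d\mu\to0$. Bounded convergence on $K$ and \eqref{eqn:riemann} yield $\int_K\chi(\nabla u)\,d\mu=\int\chi\,dp$. Together with the upper bound above, this proves the first assertion.

The second assertion follows as in \cite{Caffarelli}. All subgradients of $u$ lie in $\bR^n_{\ge0}$. The vectors which are subgradients at more than one point form a Lebesgue null set, whose preimage under $\nabla u$ is therefore $\mu$-null. So for a compact set $E$, the Lebesgue measure of $\partial u(E)$ is $\mu((\nabla u)^{-1}(\partial u(E)))=\mu(E)$.
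\end{proof}

In dimension two the partial Legendre transform makes this equation linear. This is the Gibbons--Hawking ansatz \cite{GH}, and it identifies the limit.

\begin{theorem}
\label{thm:main-3}
Let $n=2$ and $m\ge0$. For each $\hbar\in(0,1]$ let $f_\hbar$ be a symmetric $\hbar$-balanced function with $f_\hbar(\one)=1$ and $\Theta(f_\hbar)=2+4m$, as provided by Theorem \ref{thm:main-1}. Then
\[
\hbar\log f_\hbar\longrightarrow u^{\mathrm{TN}}_m-u^{\mathrm{TN}}_m(1,1)\qquad(\hbar\to0)
\]
locally uniformly on $\bR^2_{>0}$. The forms $\hbar\,\omega_{f_\hbar}$ converge as currents on $\bC^2$ to the Taub--NUT form $\ddbar u^{\mathrm{TN}}_m$.
\end{theorem}

\begin{proof}
It suffices to identify each subsequential limit $u$. In the plane, an Alexandrov solution with smooth positive right side is strictly convex, and hence smooth \cite{Figalli}. Then $\nabla u$ is a diffeomorphism from $\bR^2$ onto a convex open set \cite[Theorem 26.5]{Rockafellar}. By Proposition \ref{prop:MA} this set is $\bR^2_{>0}$.

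Write $s=(v+\tau,v-\tau)$ and $\nabla u=(p_1,p_2)$, and put
\[
\rho=2e^v,\qquad \ell=u_\tau=p_1-p_2,\qquad N=u_v=p_1+p_2 .
\]
The equation becomes $u_{vv}u_{\tau\tau}-u_{v\tau}^2=\rho^2$. Since $\ell$ takes arbitrarily large values of both signs, $u$ is superlinear in $\tau$ for each $v$. So $(v,\ell)\in\bR^2$ are global coordinates. The function $U(v,\ell)=\ell\tau-u$ satisfies
\begin{equation}
\label{eqn:legendre}
U_\ell=\tau,\qquad U_v=-N,\qquad U_{\ell\ell}=\frac1{u_{\tau\tau}}>0,\qquad U_{vv}+\rho^2U_{\ell\ell}=0 .
\end{equation}
Regard $\rho$ as the distance to the $\ell$-axis in $\bR^3$, and let $r=\sqrt{\rho^2+\ell^2}$. As $\partial_v=\rho\partial_\rho$, the last equation says that $U$ is harmonic off the axis.

The map $(v,\ell)\mapsto(N,\ell)$ is a bijection onto $\{N>|\ell|\}$, and $N_v=\rho^2U_{\ell\ell}>0$. Hence $-\rho U_\rho=N$ decreases to $|\ell|$ as $\rho\to0$, locally uniformly in $\ell$ by Dini's theorem. In particular $U=O(1+|\log\rho|)$ near each point of the axis, so $U$ is locally integrable on $\bR^3$. Green's formula outside a thin cylinder around the axis gives, for every test function $\zeta$,
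\[
\int_{\bR^3}U\,\Delta\zeta=-2\pi\int_{\bR}|\ell|\,\zeta(0,0,\ell)\,d\ell .
\]
Differentiating twice in $\ell$, we find $\Delta(\partial_\ell^2U)=-4\pi\delta_0=\Delta(1/r)$ in the sense of distributions. By Weyl's lemma, $\partial_\ell^2U-1/r$ is a harmonic function on $\bR^3$. It is at least $-1/r$ by \eqref{eqn:legendre}, so by Liouville's theorem it is a constant $2m'\ge0$.

By symmetry $\tau=0$ when $\ell=0$. Integrating $\tau_\ell=1/r+2m'$ gives
\[
\tau=\arcsinh(\ell/\rho)+2m'\ell .
\]
Next, $N_\ell=-\tau_v=\ell/r$ and $N_v=\rho^2/r+2m'\rho^2$. Together with the limit of $N$ on the axis, this gives $N=r+m'\rho^2$. Put $\alpha=(r+\ell)/2$ and $\beta=(r-\ell)/2$, so that $4\alpha\beta=\rho^2$. Then
\begin{align*}
x_1&=\alpha e^{2m'(\alpha-\beta)},& x_2&=\beta e^{2m'(\beta-\alpha)},\\
p_1&=\alpha+2m'\alpha\beta,& p_2&=\beta+2m'\alpha\beta .
\end{align*}
By \eqref{eqn:TN} and \eqref{eqn:dTN}, $du=du^{\mathrm{TN}}_{m'}$. At $s=0$ we have $\alpha=\beta=1$, so $N=2+4m'$. On the other hand \eqref{eqn:limit-normal} gives $u(0)=0$ and $N=\theta=2+4m$ there. Hence $m'=m$, which proves the first assertion.

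The functions $\hbar\varphi_{f_\hbar}$ are plurisubharmonic on $\bC^2$. As $\hbar\to0$ they converge off the coordinate axes, and by monotonicity in $|z_1|$ and $|z_2|$ they are locally uniformly bounded above. So they converge in $L^1_{\mathrm{loc}}(\bC^2)$, and the currents converge as well.
\end{proof}

\appendix

\section{Two facts about convexity}

The first lemma is the standard tail bound for log-concave densities.

\begin{lemma}
\label{lem:logconcave}
Let $g$ be a log-concave probability density on $\bR^n$, and let $g(s_0)>0$. For every $y\in\bR$,
\[
\int_{\{g\le e^{-y}g(s_0)\}}g\,ds\le2^ne^{-y/2}.
\]
\end{lemma}

\begin{proof}
On the domain of integration we have
\[
g(s)\le e^{-y/2}\sqrt{g(s_0)g(s)}\le e^{-y/2}\,g\Big(\frac{s_0+s}2\Big).
\]
The last function has integral $2^ne^{-y/2}$ over $\bR^n$.
\end{proof}

\begin{lemma}
\label{lem:orbit}
For $p\in\bR^n$ and $t\in H$ we have
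\[
|p\cdot t|\le n\osc(p)\,\|t\|,\qquad \max_{\sigma\in S_n}(\sigma p)\cdot t\ge\frac1n\osc(p)\,\|t\| .
\]
The convex hull of the orbit $S_n\,t$ contains every $t'\in H$ with $\|t'\|\le\|t\|/n^2$.
\end{lemma}

\begin{proof}
The first inequality holds because subtracting $(\min_ip_i)\one$ from $p$ does not change $p\cdot t$. For the second, arrange $p$ and $t$ in decreasing order, and let $A_i=t_1+\dots+t_i$. This sequence is concave in $i$. So for $1\le i\le n-1$,
\[
A_i\ge\min(A_1,A_{n-1})=\min(t_1,-t_n)\ge\|t\|/n ,
\]
where the last step uses $\sum t_i=0$. Summation by parts gives
\[
p\cdot t=\sum_{i=1}^{n-1}(p_i-p_{i+1})A_i\ge\frac1n\osc(p)\,\|t\| .
\]
If $\|t'\|\le\|t\|/n^2$, the two inequalities give $p\cdot t'\le\max_\sigma p\cdot(\sigma t)$ for all $p$. So no hyperplane separates $t'$ from the orbit.
\end{proof}

\end{document}
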